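\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}

\title{Mutual friction caused by small-scale dissipation\\
in the Gross--Pitaevskii model of quantum turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Quantum turbulence (QT) consists of quantized vortices, and its decay depends on how these vortices lose energy. The review by Tsubota, Kasamatsu and Kobayashi \cite{TKK} describes two ways of modelling dissipation. In the vortex filament model it is mutual friction, with coefficients $\alpha$ and $\alpha'$ supplied from outside \cite{HV,Schwarz}. In the Gross--Pitaevskii (GP) model it is a damping $\gamma(k)$ confined to wavelengths below the healing length $\xi$ \cite{KT1,KT2}. The second model gave the Kolmogorov spectrum that is a central result of the review. Its interpretation rests on the premise that the damping absorbs short sound waves and leaves the vortices alone.

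A vortex core, however, has Fourier components at arbitrarily large wavenumbers. In this article we determine what the damping does to straight vortices. We prove that, as $\xi$ becomes small compared with the vortex spacing, the damped GP equation reduces to the filament equation with
\begin{equation}
\alpha=\frac{\eta}{1+\eta^2},\qquad \alpha'=\frac{\eta^2}{1+\eta^2},\qquad
\eta=\int_0^\infty \gamma(k)\,S(k)^2\,\frac{dk}{k}. \label{main}
\end{equation}
Here $k$ is measured in units of $1/\xi$, and $S$ is a form factor of the core. The damping need be neither weak nor smooth. For a step of height $\gamma_0$ we show that $\eta>0$ wherever the cutoff is placed, and that $\eta<1.01\times10^{-4}\gamma_0$ for the cutoff used in the simulations. The premise is therefore never exact, but its error is explicit and small.

Section 2 recalls the earlier work and states the main theorem. Section 3 treats the structure of states with small excess energy, and Section 4 derives the motion of the vortices. Section 5 evaluates the friction for a sharp cutoff, and Section 6 gives the conclusions.

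\section{Dissipative dynamics of quantized vortices}

We first describe what is known, and then introduce the two models that the theorem connects.

\subsection{Research history}

Kobayashi and Tsubota tested the premise numerically, by following one straight vortex for several positions of the cutoff \cite{KT2}. They later computed $\gamma(k)$, $\alpha$ and $\alpha'$ from a simulation that included thermal excitations \cite{KT3}. Mehdi {\it et al.} \cite{Mehdi}, and recently Krause and Bradley \cite{Krause}, expressed $\alpha$ as a Fourier integral over the core for a different dissipation, the energy damping of the stochastic GP equation. Their variational derivations assume a rigid core. The same assumption would suggest Eq.~\eqref{main}, and the problem is to remove it.

Without dissipation, the point vortex law was proved by Colliander and Jerrard \cite{CJ} and by Lin and Xin \cite{LX}. Zhu {\it et al.} treated a periodic box with a mean flow \cite{ZBJ}. The closest rigorous results are those of Kurzke {\it et al.} \cite{KMMS} and Miot \cite{Miot}, extended to the periodic box by Zhu \cite{Zhu}. They derived mutual friction for a damping that is independent of $k$ and vanishes like $1/\ln(1/\xi)$. In that regime the drag comes from the flow far outside the core, and the shape of the core is irrelevant.

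For small-scale damping the whole drag comes from the core. A deformation of energy $D$ changes the drag by $O(\sqrt D)$, whereas the excess-energy method of these works, which we follow, tolerates only errors $O(D)$. Our main step is to show that the larger errors cancel in the energy balance. To our knowledge, no motion law has previously been proved for this kind of damping. Section \ref{s:uniform} treats both kinds together, and contains the earlier law in the periodic box as a special case.

\subsection{The GP model with small-scale dissipation}

We consider fields that do not vary along the vortex lines, on the periodic square $\T=\R^2/\Z^2$. With $\hbar=2m=1$ and unit background density, the model of Refs.~\cite{KT1,KT2} is
\begin{equation}
(i-\Gamma)\Psi_t=-\nabla^2\Psi+\xi^{-2}|\Psi|^2\Psi-\mu\Psi. \label{gp}
\end{equation}
The operator $\Gamma$ multiplies the Fourier mode $k$ by $\gamma(\xi|k|)$. We assume that $\gamma\ge0$ is bounded, is continuous almost everywhere, and vanishes on some interval $[0,k_0)$. The chemical potential is either fixed at $\mu=\xi^{-2}$, or is the real function $\mu(t)$ that conserves $\int|\Psi|^2$.

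For complex numbers we write $g\cdot h=\mathrm{Re}(g\bar h)$, and we put $\langle g,h\rangle=\int g\cdot h$ and $\langle g,h\rangle_\Gamma=\langle\Gamma g,h\rangle$. The corresponding norms are $\|\cdot\|$ and $\|\cdot\|_\Gamma$. Also $x^\perp=(-x_2,x_1)$ and $\ell=\ln(1/\xi)$. The energy, the current and the vorticity are described by
\[
E=\int e,\quad e=\tfrac12|\nabla\Psi|^2+\frac{(1-|\Psi|^2)^2}{4\xi^2},\quad
j=(i\Psi)\cdot\nabla\Psi,\quad J=\tfrac12\,\mathrm{curl}\,j .
\]
We measure $J$ in the norm $\|\cdot\|_\flat$ dual to the Lipschitz functions. The energy density with $\xi=1$ is denoted by $e_1$.

Let $U=f(r)e^{i\vartheta}$ be the singly quantized solution of $\nabla^2U+(1-|U|^2)U=0$ in the plane. We use its standard properties \cite{HH,BMR}: $f$ increases from 0 to 1, $f'(0)>0$, $(1-f)+rf'=O(r^{-2})$, $|\nabla^nU|\le C_n(1+r)^{-n}$ for all $n$, and $\int(1-|U|^2)^2=2\pi$. The core energy is $E_c=\lim_{L\to\infty}(\int_{B_L}e_1(U)-\pi\ln L)$.

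Since $(\partial_1-i\partial_2)U=(rf)'/r$, the Fourier transform of $U$ satisfies $|\hat U|=2\pi|S|/|k|^2$, where
\[
S(k)=1+k\int_0^\infty[(rf)'-1]\,J_0(kr)\,dr
\]
and $J_0$ is the Bessel function. This defines $\eta$ in Eq.~\eqref{main}. Equivalently,
\begin{equation}
\int\gamma(|k|)\,k_ak_b\,|\hat U|^2\frac{d^2k}{(2\pi)^2}=\pi\eta\,\delta_{ab}. \label{eta}
\end{equation}

\subsection{Straight vortex filaments with mutual friction}

Consider $N$ vortices with charges $q_n=\pm1$, $\sum q_n=0$, at positions $s_n\in\R^2$ that are distinct in $\T$. Let $\nabla^2G=2\pi(\delta_0-1)$ on $\T$, with $G(x)-\ln|x|\to0$ at the origin. Define
\begin{align*}
j_s&=\sum_n q_n\nabla^\perp G(x-s_n)-2\pi\sum_n q_ns_n^\perp,\\
W(s)&=-\pi\sum_{n\ne n'}q_nq_{n'}G(s_n-s_{n'})+2\pi^2\Big|\sum_n q_ns_n\Big|^2,
\end{align*}
and $W_\xi(s)=N(\pi\ell+E_c)+W(s)$. The field $j_s$ is the current of a function $\Psi_s$ of unit modulus. Shifting $s_1$ by a lattice vector changes the quantized flow around the box.

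Let $\T_r(s)$ be the box with the discs $B_r(s_n)$ removed. Integration by parts gives the standard identities \cite{BBH,CJ,ZBJ}
\begin{align}
\tfrac12\int_{\T_r(s)}|j_s|^2&=\pi N\ln(1/r)+W(s)+O(r), \label{W1}\\
\int\partial_bX_a\,j_{s,a}\,j_{s,b}&=-\sum_nX(s_n)\cdot\nabla_{s_n}W. \label{W2}
\end{align}
In the second, $X$ is smooth, divergence free, and constant near each $s_n$.

For straight lines and a normal fluid at rest, the filament equation of Schwarz \cite{Schwarz} is
\begin{equation}
\dot s_n=(1-\alpha')v_n-\alpha q_nv_n^\perp,\qquad v_n=-\frac{q_n}{\pi}(\nabla_{s_n}W)^\perp, \label{ode}
\end{equation}
where $v_n$ is the superflow at the $n$th vortex. Introduce the antisymmetric Magnus matrix $(\Omega y)_n=-\pi q_ny_n^\perp$. With the coefficients \eqref{main}, Eq.~\eqref{ode} reads
\[
\dot s=V_0(s):=-(\Omega+\pi\eta)^{-1}\nabla W(s).
\]

\subsection{Relation between the two models}

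\begin{theorem}\label{T1}
Suppose that $\eta>0$. Let $s(t)$, $0\le t\le T$, solve Eqs.~\eqref{ode} and \eqref{main} without collision. There are $D_1>0$ and $C$, depending only on $\gamma$ and this trajectory, with the following property. Let initial data in $H^2(\T)$ satisfy, as $\xi\to0$,
\begin{gather*}
\Big\|J-\pi\sum q_n\delta_{s_n(0)}\Big\|_\flat\to0,\qquad \int(j-j_{s(0)})\to0,\\
\limsup\,[E-W_\xi(s(0))]\le D_0\le D_1 .
\end{gather*}
Then, for either choice of $\mu$ and all small $\xi$, the solution of Eq.~\eqref{gp} exists on $[0,T]$, and
\[
\limsup_{\xi\to0}\ \sup_{t\le T}\Big(\Big\|J(t)-\pi\sum q_n\delta_{s_n(t)}\Big\|_\flat+|E(t)-W_\xi(s(t))|\Big)\le C\sqrt{D_0}.
\]
\end{theorem}

The usual initial state, $\Psi_s$ with the profile $f$ inserted at each core, has $D_0=0$. In this case the vortices follow Eq.~\eqref{ode} exactly in the limit, and the dissipated energy tends to $\pi\eta\int\sum|\dot s_n|^2dt$. Sections 3 and 4 contain the proof.

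\section{Structure of states with small excess energy}

This section is static. We show that the short-wavelength part of $\Psi$ is a sum of standard cores, up to an error whose energy is proportional to the excess energy.

\subsection{A single vortex}

For fields on $\R^2$ put
\begin{gather*}
\cE(u)=\lim_{L\to\infty}\int_{B_L}[e_1(u)-e_1(U)],\qquad
\|z\|_H^2=\int|\nabla(z\bar U)|^2+(1-|U|^2)|\nabla z|^2,\\
d(u)=\inf_{y_0,\theta}\big(\|z\|_H+\||U+z|^2-|U|^2\|\big),\qquad z=e^{-i\theta}u(\cdot+y_0)-U.
\end{gather*}
Gravejat, Pacherie and Smets \cite{GPS} proved the following when $\|u\|_H<\infty$ and $1-|u|^2\in L^2$. The energy $\cE(u)$ exists, is nonnegative, and is invariant under translations and phase shifts. If $d(u)$ is below an absolute constant, then $d(u)^2\le C\cE(u)$. Moreover $\|(1+r)^{-2}z\|\le C\|z\|_H$. We need their estimate with smallness assumed for $\cE$ instead of $d$.

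\begin{lemma}\label{L1}
Let $u\in H^1_{\rm loc}$ equal $e^{i(\vartheta+{\rm const})}$ outside a disc. If $\cE(u)$ is below an absolute constant, then $d(u)^2\le C\cE(u)$.
\end{lemma}

\begin{proof}
It suffices to show that $d(u)\to0$ along any sequence with $\cE(u)\to0$. First we dilate, in the manner of Ref.~\cite{dPF}. For $\lambda>1$,
\[
0\le\cE(u(\lambda\,\cdot))=\cE(u)+\pi\ln\lambda-\tfrac14(1-\lambda^{-2})\int(1-|u|^2)^2 .
\]
Passing to the limit and then letting $\lambda\downarrow1$ gives $\limsup\int(1-|u|^2)^2\le2\pi$.

Next we regularize, as in Ref.~\cite{AB}. Let $z$ minimize $\cE(u+z)+\|z\|^2$ over $H^1(\R^2)$, and put $w=u+z$. Since $\frac14(1-|w|^2)^2+\frac12|w|^2$ is convex in $w$, this functional is $\frac12\|z\|_{H^1}^2$ plus a continuous convex functional. Hence the minimizer exists, and
\[
\|z\|_{H^1}^2\le2\cE(u),\qquad \cE(w)\le\cE(u),\qquad \nabla^2w+(1-|w|^2)w=2z .
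\]
In particular $|w|^2-|u|^2\to0$ in $L^2$, and it is enough to prove $d(w)\to0$.

On unit discs $w$ is uniformly bounded in $L^4$, and so in $H^2$ by elliptic regularity. It has degree one at infinity and therefore a zero, which we move to the origin. A subsequence converges, locally uniformly and in $H^1_{\rm loc}$, to a stationary solution $w_\infty$ with $w_\infty(0)=0$ and $\int(1-|w_\infty|^2)^2\le2\pi$. For such a solution the integral equals $2\pi q^2$, where $q$ is the degree \cite{BMR}, and $q=\pm1$ occurs only for the radial vortices \cite{Mir}. Thus $w_\infty$ is $U$ or $\bar U$ up to a phase, and the integral is exactly $2\pi$. It follows that $1-|w|^2\to1-|U|^2$ in $L^2$ and, by equicontinuity, uniformly. The degree then excludes $\bar U$, and we may take $w_\infty=U$.

Outside a large disc $B_L$ we can write $w=ge^{i(\vartheta+\phi)}$ with $g\ge1/2$, and
\[
e_1(w)-\frac1{2r^2}\ge\frac{|\nabla g|^2}{2}+\frac{|\nabla\phi|^2}{8}+\frac{\partial_\vartheta\phi}{r^2}+\frac{(g^2-1)(1+2\partial_\vartheta\phi)}{2r^2}.
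\]
The third term has zero angular mean. The integral of the fourth is at most $CL^{-1}(1+\|\nabla\phi\|)$ in absolute value. Since $\cE(w)\to0$ and $w\to U$ in $H^1(B_L)$, we obtain $\limsup\int_{r>L}(|\nabla g|^2+|\nabla\phi|^2)\le C/L$. As $w\bar U=gfe^{i\phi}$ and $L$ is arbitrary, $\|w-U\|_H\to0$.
\end{proof}

\subsection{Several vortices in the periodic box}

We use two known facts about sequences $\xi\to0$ with $E\le\pi N\ell+O(1)$.
\begin{itemize}
\item[(A)] If $\|J-\pi\sum q_n\delta_{s_n}\|_\flat$ is at most a small fixed multiple of the least vortex spacing, then along a subsequence $J\to\pi\sum q_n\delta_{p_n}$ in this norm, with $p_n$ near $s_n$ \cite{CJ}.
\item[(B)] If $J\to\pi\sum q_n\delta_{p_n}$ and the discs $B_r(p_n)$ are disjoint, then
\[
b_n(r):=\int_{B_r(p_n)}e-\pi\ln(r/\xi)-E_c\ \ge\ -o(1)
\]
\cite{JS,AP}. The core constant of these papers equals $E_c$ by the minimality of $U$.
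\end{itemize}

To isolate the cores, choose a smooth function $0\le\zeta\le1$ that vanishes on $[0,k_0/2]$ and equals 1 on $[k_0,\infty)$. Let $Q$ multiply the mode $k$ by $\zeta(\xi|k|)$. Then $\Gamma Q=\Gamma$, and for every smooth function $X$
\begin{equation}
\|Qg\|\le\min(\|g\|,C\xi\|\nabla g\|),\qquad \|[Q,X]g\|\le C_X\xi\|g\|. \label{Q}
\end{equation}
The function $Y$ with $\hat Y=\zeta\hat U$ is a Schwartz function, by the bounds on $\nabla^nU$. For centers $c_n$ and phases $\theta_n$ we set
\[
Y_n(x)=\sum_{l\in\Z^2}Y\Big(\frac{x-c_n-l}{\xi}\Big),\qquad Z=\sum_ne^{i\theta_n}Y_n,\qquad R=Q\Psi-Z,
\]
with $\bar Y$ in place of $Y$ when $q_n=-1$. Since $R$ contains only wavenumbers above $k_0/2\xi$, we have $\|R\|\le C\xi\|\nabla R\|$. Away from the cores the excess energy has the density $h/2$, where
\[
h=|\nabla|\Psi||^2+\Big|\frac{j}{|\Psi|}-j_p\Big|^2+\frac{(1-|\Psi|^2)^2}{2\xi^2}
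\]
and $j/|\Psi|=0$ at zeros of $\Psi$.

\begin{lemma}\label{L2}
Let $\xi\to0$, $E\le\pi N\ell+O(1)$ and $J\to\pi\sum q_n\delta_{p_n}$, with distinct $p_n$. Along a subsequence, the representatives $p_n\in\R^2$ can be chosen so that $\int(j-j_p)\cdot X\to0$ for every smooth divergence-free $X$. Assume this, and put $D=\limsup[E-W_\xi(p)]$. Then $D\ge0$, and for every small $r$
\begin{equation}
\limsup\int_{\T_r(p)}h\le2D. \label{ext}
\end{equation}
There are $D_*>0$ and $C$, depending only on $N$ and $\zeta$, such that if $D\le D_*$ we can find $c_n\to p_n$ and $\theta_n$ with
\begin{equation}
\limsup\|\nabla R\|^2\le CD. \label{core}
\end{equation}
\end{lemma}

\begin{proof}
We may pass to subsequences freely.

{\it The flow outside the cores.} This part is essentially that of Ref.~\cite{CJ}. By (B), the energy in each $\T_r(p)$ is bounded. Hence $\Psi$ converges weakly in $H^1$, away from the $p_n$, to a field of unit modulus. The limit of $J$ shows that this field has degree $q_n$ around $p_n$. For suitable representatives it is therefore $\Psi_pe^{i\phi}$ with single-valued $\phi$, and both $j$ and $j/|\Psi|$ converge weakly to $j_p+\nabla\phi$ away from the $p_n$.

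Every divergence-free $X$ is the sum of a field $\nabla^\perp\varphi$ and a divergence-free field that vanishes near the $p_n$. For the former, $\int j\cdot\nabla^\perp\varphi=-2\int J\varphi$. For the latter, $\nabla\phi$ does not contribute. This proves the first assertion.

Now $e=\frac12h+j_p\cdot(j/|\Psi|-j_p)+\frac12|j_p|^2$, so Eq.~\eqref{W1} gives
\[
E-W_\xi(p)=\frac12\int_{\T_r}h+\sum_nb_n(r)+\int_{\T_r}j_p\cdot\nabla\phi+O(r)+o(1).
\]
On $\partial B_r(p_n)$ the normal component of $j_p$ is bounded and has zero mean. By the trace and Poincar\'e inequalities, the last integral is at most $Cr\|\nabla\phi\|_{L^2(\T_r)}\le Cr(1+H_r)$ in absolute value, where $H_r=\limsup\frac12\int_{\T_r}h$. Thus $H_r\le D+Cr(1+H_r)$. Since $H_r$ increases as $r$ decreases, $0\le H_r\le D$ for all $r$. We also obtain $\limsup b_n(r)\le D+O(r)$.

{\it Extension to the plane.} Fix a small $r$. It suffices to prove Eq.~\eqref{core} with $D+O(r)$ in place of $D$, and then use a diagonal argument. By Eq.~\eqref{ext} and Fatou's lemma, there is $\rho\in(r,2r)$ such that $\rho\oint_{\partial B_\rho(p_n)}h\le CD+r$ for all $n$ along a subsequence. Take $q_n=1$; the other case follows by conjugation. On this circle $|\Psi|\to1$ uniformly, and $\Psi=|\Psi|e^{i(\vartheta+\phi_n)}$ with
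\[
\int|\partial_\vartheta\phi_n|^2d\vartheta\le CD+O(r)+o(1).
\]
For small $D_*$ and $r$ this forces $\phi_n$ to be periodic.

Extend $\Psi$ from $B_\rho(p_n)$ to the plane, interpolating $|\Psi|$ linearly to 1 over a distance $\xi$, and $\phi_n$ linearly to its mean over a distance $\rho$. The modulus costs energy $O(\xi)$. The phase costs $O(\int|\partial_\vartheta\phi_n|^2)$ beyond the energy of $e^{i\vartheta}$, because the cross term has zero angular mean. After rescaling by $\xi$, the extension has $\cE\le\delta^2:=CD+O(r)+o(1)$. By Lemma \ref{L1} it equals
\[
e^{i\theta_n}(U+z)\big((x-c_n)/\xi\big),\qquad \|z\|_H\le C\delta .
\]
Its energy in $B_\xi(c_n)$ is then at least an absolute constant. In discs of radius $\xi$ that stay away from $p_n$, the energy is at most $C\delta^2$, by Eq.~\eqref{ext} and the construction. Hence $c_n\to p_n$ if $D_*$ and $r$ are small.

{\it The short wavelengths.} Let $\varpi$ be smooth, equal to 0 in $B_1$ and to $1/\bar U$ outside $B_2$. With $\omega=z\bar U$, we have $\nabla z=g_1+g_2$, where
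\[
g_1=\varpi\nabla\omega+\nabla(z-\varpi\omega),\qquad g_2=\omega\nabla\varpi .
\]
The function $z-\varpi\omega$ is supported in $B_2$, and $|\nabla^2\varpi|\le C(1+|y|)^{-2}$. Therefore $\|g_1\|+\|\nabla g_2\|\le C\|z\|_H$.

Let $\chi_n$ equal 1 on $B_{r/2}(p_n)$ and vanish outside $B_r(p_n)$. In $Q(\chi_n\nabla\Psi)$, apply the first bound of Eq.~\eqref{Q} with $\|g\|$ to the term containing $g_1$, and with $\xi\|\nabla g\|$ to the term containing $g_2$. Both are at most $C\delta$. The contribution of $\nabla\chi_n$ is $O(\xi)$ here, because $\Psi$ is bounded in $L^2$. The term containing $\nabla U$ is $e^{i\theta_n}\nabla Y_n+o(1)$. Indeed, the omitted part $(1-\chi_n)\nabla_xU((x-c_n)/\xi)$ has second derivatives $O((1+|x|)^{-3})$ uniformly in $\xi$, so its filtered periodization is $O(\xi^2)$.

Finally, on the support of $1-\sum\chi_n$,
\[
|\nabla\Psi-i\Psi j_p|\le\sqrt h+|1-|\Psi||\,|j_p| ,
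\]
and $\|Q[(1-\sum\chi_n)\Psi j_p]\|=O(\xi\sqrt\ell)$ by Eq.~\eqref{Q}. Adding these estimates gives $\|\nabla R\|\le C\delta+o(1)$.
\end{proof}

\subsection{Position and phase of the cores}

We fix $c$ and $\theta$ by orthogonality conditions, as in modulation theory \cite{Wein}. It is essential below that the inner product is the one defined by the damping. The translation and phase modes are
\[
\tau_{na}=e^{i\theta_n}\partial_aY_n\quad(a=1,2),\qquad \tau_{n0}=i\xi^{-1}e^{i\theta_n}Y_n .
\]
The index $A=(n,a)$ will run over the translation modes, and $B$ over all modes.

When the $c_n$ stay apart, these modes have two properties as $\xi\to0$. First, $\tau_B$ and $\Gamma\tau_B$ are bounded in $L^2$ and concentrate in $L^2$ at their own vortex. Second, the matrix $\langle\tau_B,\tau_{B'}\rangle_\Gamma$ tends to a diagonal matrix with entries $\pi\eta$, $\pi\eta$ and $\eta_0=(2\pi)^{-2}\int\gamma|\hat U|^2>0$ for each vortex. For smooth compactly supported $\gamma$, both follow from the rapid decay of the functions involved, Eq.~\eqref{eta}, and radial symmetry. The general case follows by approximation, since the error in $\Gamma\tau_B$ is measured by a convergent Riemann sum.

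\begin{lemma}\label{L3}
Suppose that $\xi$ and $\varrho=\|\nabla(Q\Psi-Z_{c',\theta'})\|$ are small, where the $c'_n$ lie in fixed, well separated discs. Then there are parameters with $|c-c'|/\xi+|\theta-\theta'|\le C\varrho$ such that
\begin{equation}
\langle R,\tau_B\rangle_\Gamma=0\ \text{ for all }B,\qquad \|\nabla R\|\le C\varrho. \label{orth}
\end{equation}
They are smooth functions of $\Psi\in L^2$ and, with $\theta$ taken modulo $2\pi$, do not depend on the choice of $(c',\theta')$.
\end{lemma}

\begin{proof}
Regard $\xi^{-1}\langle R,\tau_B\rangle_\Gamma$ as a function of $(c/\xi,-\theta)$. At the given parameters it is $O(\varrho)$, and its derivative is $\langle\tau_B,\tau_{B'}\rangle_\Gamma+O(\varrho)$. Its second derivatives are bounded uniformly in $\xi$. The implicit function theorem gives a solution that is unique in a ball of fixed radius.

For two admissible choices of $(c',\theta')$, the functions $\nabla Z$ are close in $L^2$. A nonzero Schwartz function is not invariant under any nontrivial combination of translation and phase shift. Hence the two choices are close in the scaled variables, and they give the same solution.
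\end{proof}

\section{Motion of the vortices}

We now prove Theorem \ref{T1}. Each vortex has two centers, the centroid $p_n$ of its vorticity and the center $c_n$ of its core. The momentum balance governs $p$, and the drag is determined by $\dot c$. Their agreement will remove the dangerous terms from the energy balance.

\subsection{Balance equations}

Let $\mathsf B=(\Gamma+i)/(1+\Gamma^2)$ and $\mathsf H=-\nabla^2\Psi+\xi^{-2}(|\Psi|^2-1)\Psi$. Equation \eqref{gp} is $\Psi_t=-\mathsf B[\mathsf H-(\mu-\xi^{-2})\Psi]$. In the number-conserving case,
\[
\mu-\xi^{-2}=\langle\mathsf B\mathsf H,\Psi\rangle/\langle\mathsf B\Psi,\Psi\rangle ,
\]
which is a smooth function on $H^1$ wherever $\|\Psi\|_\Gamma\neq0$. The operator $\mathsf B\nabla^2$ generates a contraction semigroup on $H^2$, so there is a unique local solution in $C(H^2)\cap C^1(L^2)$. By the Brezis--Gallou\"et argument \cite{BG}, it continues as long as $E$ and $\mu$ are bounded.

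For both choices of $\mu$, and for smooth divergence-free $X(t,x)$, direct calculation gives
\begin{align}
\dot E&=-\|\Psi_t\|_\Gamma^2, \label{en}\\
\tfrac12\partial_t|\Psi|^2&=-\mathrm{div}\,j+(i\Psi)\cdot\Gamma\Psi_t, \label{mass}\\
\frac12\frac{d}{dt}\int j\cdot X&=\int\partial_bX_a\,\partial_a\Psi\cdot\partial_b\Psi+\langle\Psi_t,X\cdot\nabla\Psi\rangle_\Gamma+\frac12\int j\cdot\partial_tX . \label{mom}
\end{align}

Choose $r_0$ so that the $s_n(t)$ and their periodic images stay $8r_0$ apart. Let $\chi$ equal 1 on $B_{r_0}$ and vanish outside $B_{2r_0}$, and let $\hat x_a$ be the coordinate unit vectors. The periodically extended field
\[
X_A=\nabla^\perp\big[\chi(x-s_n(t))\,\hat x_a\cdot x^\perp\big]
\]
equals $\hat x_a$ near $s_n(t)$. We define the centroids and the excess energy by
\[
p_n(t)=\frac1{\pi q_n}\int_{\R^2}\chi(x-s_n(t))\,x\,J\,dx,\qquad D(t)=E(t)-W_\xi(p(t)).
\]
Then $(\Omega p)_A=\frac12\int j\cdot X_A$.

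Let $[0,t_\xi)$ be the largest interval in $[0,T)$ on which the solution exists and
\begin{equation}
\Big\|J-\pi\sum q_n\delta_{s_n(t)}\Big\|_\flat<\delta_*,\qquad \Big|\int(j-j_{s(t)})\Big|<1,\qquad D<D_* . \label{boot}
\end{equation}
We take $\delta_*$ so small that (A) applies, $|p-s|\le r_0/2$ and $|\int(j_p-j_s)|\le1$. The second condition then ensures that $p$ has the representatives required in Lemma \ref{L2}, since any other choice changes $\int j_p$ by at least $2\pi$. We reduce $D_*$, independently of $\xi$, whenever smallness is needed.

Applying (A) and Lemmas \ref{L2} and \ref{L3} along arbitrary sequences of times, we find, uniformly for $t<t_\xi$,
\begin{gather}
\Big\|J-\pi\sum q_n\delta_{p_n}\Big\|_\flat=o(1),\qquad \int(j-j_p)\cdot X=o(1),\qquad c-p=o(1), \label{u1}\\
D\ge-o(1),\qquad \int_{\T_{r_0/2}(p)}h+\|\nabla R\|^2\le C|D|+o(1). \label{u2}
\end{gather}
Here $X$ ranges over any bounded family of smooth divergence-free fields, and $c(t)$, $\theta(t)$ are the $C^1$ functions given by Lemma \ref{L3}. In particular $\|\Psi\|_\Gamma\ge\xi/C$, at $t=0$ as well. Thus $\mu$ is well defined and bounded for each $\xi$, and the solution cannot cease to exist while Eq.~\eqref{boot} holds.

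By Eq.~\eqref{Q} and the concentration of $Y_n$,
\begin{equation}
Q(X_A\cdot\nabla\Psi)=\tau_A+X_A\cdot\nabla R+o(1)\quad\text{in }L^2 . \label{QX}
\end{equation}
The friction force and the drag matrix therefore satisfy
\begin{align}
F_A&:=\langle\Psi_t,X_A\cdot\nabla\Psi\rangle_\Gamma=O(\|\Psi_t\|_\Gamma),\nonumber\\
M_{AA'}&:=\langle X_A\cdot\nabla\Psi,X_{A'}\cdot\nabla\Psi\rangle_\Gamma=\pi\eta\,\delta_{AA'}+O(|D|^{1/2})+o(1). \label{M}
\end{align}
The last term of Eq.~\eqref{mom} is $o(1)$ for $X=X_A$. Indeed, $\partial_tX_A$ is $\nabla^\perp$ of a function that vanishes near the vortices. The first term on the right is bounded, by Eq.~\eqref{u2}. Using also Eq.~\eqref{en} and $D\ge-o(1)$, we obtain
\begin{equation}
\int_0^{t_\xi}\big(\|\Psi_t\|_\Gamma^2+|\dot p|^2\big)dt\le C. \label{bd}
\end{equation}

We write $g_1\simeq g_2$ if $\int_0^t(g_1-g_2)\,dt'\to0$ uniformly for $t<t_\xi$. By Eq.~\eqref{bd} and integration by parts, this relation may be multiplied by any smooth function of $(t,p(t))$. Terms of size $o(1)(1+\|\Psi_t\|_\Gamma)$ are $\simeq0$, and Eq.~\eqref{u1} gives $\dot c\simeq\dot p$.

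\subsection{Motion of the vorticity}

Insert $\partial_a\Psi\cdot\partial_b\Psi=\partial_a|\Psi|\,\partial_b|\Psi|+j_aj_b/|\Psi|^2$ in Eq.~\eqref{mom}, and expand around $j_p$. Equations \eqref{W2} and \eqref{u2} give
\[
(\Omega\dot p)_A=-\partial_AW(p)+F_A+\int K_A\cdot(j-j_p)+O(|D|)+o(1),
\]
where $K_A=(\nabla X_A+\nabla X_A^T)j_p$ is smooth in $(t,p,x)$.

Split $K_A$ into a divergence-free part and a gradient $\nabla g$. The former contributes $o(1)$ by Eq.~\eqref{u1}. For the latter, $\int\nabla g\cdot j_p=0$, and Eq.~\eqref{mass} gives
\[
\int\nabla g\cdot j=\frac12\frac d{dt}\int g(|\Psi|^2-1)-\frac12\int\dot g\,(|\Psi|^2-1)-\langle\Psi_t,ig\Psi\rangle_\Gamma\simeq0 ,
\]
because $\||\Psi|^2-1\|$ and $\|g\Psi\|_\Gamma$ are $O(\xi\sqrt\ell)$. Hence
\begin{equation}
\Omega\dot p\simeq-\nabla W(p)+F+O(|D|). \label{I}
\end{equation}

We now compare $\Psi_t$ with a rigid translation of the cores. The velocity of the translation is computed from the actual drag matrix:
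\begin{gather*}
V=-(\Omega+M)^{-1}\nabla W(p)=V_0(p)+O(|D|^{1/2})+o(1),\\
\sigma=\Psi_t+\sum_AV_AX_A\cdot\nabla\Psi,\qquad \tilde F_A=\langle\sigma,X_A\cdot\nabla\Psi\rangle_\Gamma=O(\|\sigma\|_\Gamma).
\end{gather*}
Then $F=\tilde F-MV$, and Eq.~\eqref{I} becomes
\begin{equation}
\Omega(\dot p-V)\simeq\tilde F+O(|D|). \label{II}
\end{equation}

\subsection{Motion of the cores}

Differentiate Eq.~\eqref{orth} in time. For a mode $B$ of the $n$th vortex, $\dot\tau_B=-\sum_a\dot c_{na}\partial_a\tau_B+i\dot\theta_n\tau_B$, so that
\begin{align*}
0={}&\langle\Psi_t,\tau_B\rangle_\Gamma+\sum_A\dot c_A\langle\tau_A,\tau_B\rangle_\Gamma-\sum_{n'}\xi\dot\theta_{n'}\langle\tau_{n'0},\tau_B\rangle_\Gamma\\
&+\sum_a\dot c_{na}\langle\partial_aR,\tau_B\rangle_\Gamma+\dot\theta_n\langle R,i\tau_B\rangle_\Gamma .
\end{align*}
Equation \eqref{QX} and the concentration of $\Gamma\tau_B$ give
\[
\langle\Psi_t,\tau_B\rangle_\Gamma=\langle\sigma,\tau_B\rangle_\Gamma-\sum_AV_A\langle\tau_A,\tau_B\rangle_\Gamma-\sum_aV_{na}\langle\partial_aR,\tau_B\rangle_\Gamma+o(1).
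\]
Thus $\dot c$ and $V$ enter only through their difference, even in the terms containing $R$. With $w=(\dot c-V,\,-\xi\dot\theta)$ and $\|R\|\le C\xi\|\nabla R\|$, we have
\[
\sum_{B'}\big[\langle\tau_{B'},\tau_B\rangle_\Gamma+O(\|\nabla R\|)\big]w_{B'}=-\langle\sigma,\tau_B\rangle_\Gamma+o(1).
\]
The matrix is uniformly invertible for small $D_*$, so $|w|\le C\|\sigma\|_\Gamma+o(1)$. By Eq.~\eqref{QX}, $\langle\sigma,\tau_A\rangle_\Gamma$ differs from $\tilde F_A$ by $O(\|\nabla R\|+o(1))\|\sigma\|_\Gamma$. Put
\[
\cR=|D|+|D|^{1/2}\|\sigma\|_\Gamma .
\]
The translation components, together with $\dot c\simeq\dot p$, now give
\begin{equation}
\tilde F\simeq-\pi\eta(\dot p-V)+O(\cR). \label{III}
\end{equation}
Since $\Omega+\pi\eta$ is invertible, Eqs.~\eqref{II} and \eqref{III} imply
\begin{equation}
\dot p-V\simeq O(\cR),\qquad \tilde F\simeq O(\cR). \label{IV}
\end{equation}
Although $\tilde F$ is linear in $\sigma$ at each instant, its time integral is of second order.

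\subsection{Evolution of the excess energy}

By the definition of $\sigma$,
\[
\|\Psi_t\|_\Gamma^2=\|\sigma\|_\Gamma^2-2V\cdot\tilde F+V\cdot MV .
\]
In the middle term we may replace $V$ by $V_0(p)$, with an error $\simeq O(\cR)$. Equation \eqref{IV} then gives $V\cdot\tilde F\simeq O(\cR)$. Furthermore, since $\Omega$ is antisymmetric,
\[
\nabla W(p)\cdot\dot p\simeq\nabla W(p)\cdot V+O(\cR)=-V\cdot MV+O(\cR).
\]
The two terms $V\cdot MV$, which contain the $O(|D|^{1/2})$ change of the drag, cancel in $\dot D=-\|\Psi_t\|_\Gamma^2-\nabla W\cdot\dot p$. What remains is
\[
\dot D\simeq-\|\sigma\|_\Gamma^2+O\big(|D|+|D|^{1/2}\|\sigma\|_\Gamma\big).
\]
Therefore
\[
D(t)+\frac12\int_0^t\|\sigma\|_\Gamma^2\,dt'\le D_0+C\int_0^t|D|\,dt'+o(1).
\]
Since $|D|\le D+o(1)$, Gronwall's inequality bounds both $|D|$ and $\int\|\sigma\|_\Gamma^2$ by $CD_0+o(1)$.

Equation \eqref{IV} also gives $\dot p\simeq V_0(p)+O(|D|^{1/2}+\cR)$. A second use of Gronwall's inequality yields $|p-s|\le C\sqrt{D_0}+o(1)$. If $D_1$ is small, this and Eq.~\eqref{u1} show that Eq.~\eqref{boot} holds with a fixed margin. Hence $t_\xi=T$, and Theorem \ref{T1} follows. \qed

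\subsection{Addition of a uniform dissipation}\label{s:uniform}

The drag on the core and the drag on the far field simply add. The case $\gamma\equiv0$ of the next theorem is the law of Refs.~\cite{KMMS,Miot,Zhu}.

\begin{theorem}
Let $\mu=\xi^{-2}$, and replace $\Gamma$ in Eq.~\eqref{gp} by $\Gamma'=\Gamma+\gamma_1/\ell$ with $\gamma_1>0$. Then Theorem \ref{T1} holds for any $\eta\ge0$, with $\eta+\gamma_1$ in place of $\eta$.
\end{theorem}

\begin{proof}
Use $\Gamma'$ in the balance equations and in $F$, $M$, $\tilde F$ and $\cR$, but keep $\Gamma$ in Lemma \ref{L3}. Since $\|X_A\cdot\nabla\Psi\|_{\Gamma'}\le C$ and $\|g\Psi\|_{\Gamma'}\to0$, Eqs.~\eqref{bd} and \eqref{I} are unchanged.

By the proof of Lemma \ref{L2}, each small disc around a vortex contains the energy $\pi\ell+O(1)$, and the energy elsewhere is bounded. The product estimate of Sandier and Serfaty \cite{SS} states that, on such a disc, the product of the $L^2$ norms of two orthogonal derivatives of $\Psi$ is at least $(\pi-o(1))\ell$. Each squared norm is thus $(\pi+o(1))\ell$, in every direction. It follows that $\ell^{-1}\langle X_A\cdot\nabla\Psi,X_{A'}\cdot\nabla\Psi\rangle\to\pi\delta_{AA'}$. This gives Eq.~\eqref{M} with $\eta+\gamma_1$, and then Eq.~\eqref{II}.

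The part of $\tilde F$ due to $\Gamma$ obeys Eq.~\eqref{III} as before. If $\eta=0$, this follows directly from Eq.~\eqref{QX} and $\|\tau_A\|_\Gamma\to0$, with the parameters of Lemma \ref{L2}. For the other part we use the local energy identity, as in Refs.~\cite{KMMS,Miot}. With $\varphi=\chi(x-s_n(t))x_a$,
\[
\frac d{dt}\int\varphi e=-\langle\Psi_t,\varphi\Psi_t\rangle_{\Gamma'}-\langle\Psi_t,\nabla\varphi\cdot\nabla\Psi\rangle+\int e\,\partial_t\varphi .
\]
Here $\ell^{-1}\int\varphi e=\pi p_A+o(1)$ and $\|\Psi_t\|\le C\sqrt\ell\,\|\Psi_t\|_{\Gamma'}$. The functions $\partial_t\varphi$ and $\nabla\varphi-X_A$ vanish near the vortices. Dividing by $\ell$ therefore gives $\ell^{-1}\langle\Psi_t,X_A\cdot\nabla\Psi\rangle\simeq-\pi\dot p_A$. The part of $\tilde F$ due to $\gamma_1$ is then $\simeq-\pi\gamma_1(\dot p-V)$. Thus Eq.~\eqref{III} holds with $\eta+\gamma_1$, and the rest of the proof is the same.
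\end{proof}

\section{Friction for a sharp cutoff}

We return to the damping used in the simulations of QT, where the cutoff was $K=2\pi$.

\begin{proposition}
Let $\gamma(k)=\gamma_0>0$ for $k>K$, and $\gamma(k)=0$ otherwise. Then, for every $K>0$,
\[
0<\eta\le\frac{500}{81}\,\frac{\gamma_0}{K^6}.
\]
Moreover $\eta=\gamma_0[\ln(1/K)+O(1)]$ as $K\to0$, and $\eta$ decreases faster than any power of $K$ as $K\to\infty$.
\end{proposition}

\begin{proof}
The two limits follow from $S(k)=1+O(k)$ and the rapid decay of $\hat Y$.

If $\eta=0$, then $\hat U$ has compact support, and $f$ extends to an odd entire function. The real function $y(r)=-i\sqrt r\,f(ir)$ then solves
\[
y''=\Big(1+\frac3{4r^2}\Big)y+\frac{y^3}{r}
\]
for all $r>0$, with $y,y'>0$ near the origin. It grows at least like $e^r$, so $y''\ge y^2$ for large $r$. Hence it blows up at a finite $r$, which is a contradiction.

For the upper bound put $\rho=1-f^2$, so that $\nabla^2U=-\rho U$ and $\nabla^2\rho=2f^2\rho-2|\nabla U|^2$. The function $P=|\nabla U|^2-\rho$ satisfies $\nabla^2P\ge2f^2P$ and vanishes at infinity. Hence $|\nabla U|^2\le\rho$, an estimate due to Smyrnelis \cite{Smy}. Also $(r^3(f/r)')'=-r^2f\rho<0$, so $0\le f'\le f/r$ and $2f'^2\le|\nabla U|^2$. Now
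\[
\nabla^4U=\big(\rho^2+4f'^2+2|\nabla U|^2-2f^2\rho\big)U ,
\]
and the bracket lies between $-2\rho$ and $(5-3f^2)\rho$. The maximum of $f^2(5-3f^2)^2$ on $[0,1]$ is $500/81$, so $|\nabla^4U|^2\le(500/81)\rho^2$. Equation \eqref{eta} and $\int\rho^2=2\pi$ give
\[
2\pi\eta\le\gamma_0K^{-6}\|\nabla^4U\|^2\le2\pi\,\frac{500}{81}\,\gamma_0K^{-6}.\qedhere
\]
\end{proof}

For $K=2\pi$ we obtain $0<\alpha<1.01\times10^{-4}\gamma_0$. The effect is easily seen for a close vortex--antivortex pair. With $z=s_1-s_2$, Eq.~\eqref{ode} gives
\[
\frac{d|z|^2}{dt}=-8\alpha\big(z\cdot\nabla G(z)+2\pi|z|^2\big)=-8\alpha\,[1+O(|z|^2)].
\]
Without damping the separation is constant. With damping the pair closes in a time of about $|z(0)|^2/8\alpha$, wherever the cutoff lies. This time does not grow as $\xi\to0$.

\section{Summary and conclusions}

We have derived mutual friction from the GP model with small-scale dissipation. The coefficients are given by Eq.~\eqref{main} for damping of any strength, whether the chemical potential is fixed or conserves the particle number. They are determined by the overlap of the damping with the Fourier transform of the core. A sharp cutoff always produces friction, but at $k=2\pi/\xi$ the coefficient $\alpha$ is at most about $10^{-4}\gamma_0$. This gives a quantitative basis for treating the vortices in that model as nearly undamped.

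The theorems concern straight vortices with small excess energy, up to their first collision. They give no rate in $\xi$, and they do not derive the Kolmogorov spectrum. We expect the same coefficients to govern gently curved lines and long Kelvin waves in three dimensions, but this remains to be proved.

\end{document}
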